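\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\title{Strata in spaces of rational functions\\ and the relations between them\\
{\Large (The algebra generated by multisingularities)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\CP{{\mathbb C}{\rm P}}
\def\cB{{\cal B}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\ocM{{\overline{\cal M}}}
\def\CT{\mathop{\rm CT}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lando and Zvonkine, a genus~0 Hurwitz number is an
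intersection number of a stratum in the space of rational functions of
degree~$n$. They computed the classes of the two strata of codimension one and
conjectured that these classes generate all the others. We describe the
algebra generated by the strata, of arbitrary codimension, with one degenerate
critical value. These strata satisfy a two-parameter identity involving the
$\kappa$-classes, and in degrees below $n/3$ they satisfy nothing else: the
algebra is free, with $p(d+1)-\lceil d/2\rceil$ generators in each degree
$d\ge2$. The conjecture holds if and only if $n\le5$. For strata with any
number of degenerate critical values we prove a linear independence theorem
and find the growth rate of the dimension of their span.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Hurwitz's problem asks for the number of ramified coverings of the sphere with
given critical values of given types. In this paper the covering surface is a
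sphere too. The {\em type} of a critical value is the partition $\lambda$
formed by the multiplicities of the critical points above it. The value is
{\em degenerate} if $|\lambda|\ge2$.

Let $\cH_n$, $n\ge3$, be the Hurwitz space of stable genus~0 functions with
$n$ numbered simple poles~\cite{ELSV,LZ}, and let $\Psi$ be the hyperplane
class on its projectivization $\P\cH_n$. For a multiset $K$ of degenerate
types, the {\em stratum} $\Sigma_K$ is the closure of the set of rational
functions whose degenerate critical values have exactly these types. Its
codimension is $\sum_{\lambda\in K}(|\lambda|-1)$. We write $\Sigma_\lambda$
if $K=\{\lambda\}$, and we denote a stratum and its class by the same letter.
Cohomology has complex coefficients, and a class in $H^{2d}$ is said to have
degree~$d$.

Lando and Zvonkine \cite[Theorems 3 and 4]{LZ} proved that the degree of the
Lyashko--Looijenga map on $\Sigma_K$, and hence the number of coverings, is an
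explicit multiple of the intersection number of $\Sigma_K$ with a power
of~$\Psi$. This leads to the following question.

{\it What subalgebra of $H^*(\P\cH_n)$ do the strata generate, and what are
the relations between them?}

In codimension one the answer is given in~\cite{LZ}. The caustic
$C_n=\Sigma_2$ and the Maxwell stratum $M_n=\Sigma_{1^2}$ satisfy
\begin{equation}\label{Eq:LZ}
C_n=6(n-1)\Psi-3\Delta_n,\qquad M_n=2(n-1)(n-6)\Psi+4\Delta_n,
\end{equation}
where $\Delta_n$ is the boundary class. It is conjectured in
\cite[Section~1.3]{LZ} that every stratum is a polynomial in $C_n$ and $M_n$.

\subsection{The algebra generated by the strata}

Let $\cS_n\subset H^*(\P\cH_n)$ be the subalgebra generated by the strata
$\Sigma_\lambda$ with one degenerate critical value. Let
$\kappa_1,\kappa_2,\dots$ be the $\kappa$-classes pulled back from the moduli
space $\ocM_n$ of stable genus~0 curves. We call a partition {\em deep} if at
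least one of its parts is $\ge3$.

\begin{theorem}\label{Thm:algebra}
{\rm (a)} For every $n\ge3$ the algebra $\cS_n$ is generated by
$$
\Psi,\qquad \kappa_1,\kappa_2,\dots,\qquad
\Sigma_\lambda\quad(\lambda\mbox{ deep}).
$$
{\rm (b)} If $n\ge3d+1$, these generators satisfy no polynomial relation of
degree at most~$d$.
\end{theorem}

Thus in degrees below $n/3$ the algebra $\cS_n$ is free. It has two generators
of degree~1 and $p(d+1)-\lceil d/2\rceil$ generators of degree $d\ge2$, where
$p$ is the partition function. The latter numbers are $2,3,5,8,12,18,\dots$.

The strata that are missing from the list of generators are all determined by
one identity. Put
$$
t(z)=z+t_1z^2+t_2z^3+\cdots,\qquad t_\lambda=t_{\lambda_1}t_{\lambda_2}\cdots,
$$
\begin{equation}\label{Eq:Z}
Z_n=1+(2n-2)\,t_1\Psi+\Psi\sum_{|\lambda|\ge2}t_\lambda\Sigma_\lambda .
\end{equation}
We regard $Z_n$ as a class in the equivariant cohomology ring
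$H^*(\ocM_n)[\Psi]$ of $\cH_n$, of which $H^*(\P\cH_n)$ is a quotient. Let
$a,b$ be formal variables, let $u=1-a\Psi$, and define $y_j$ and $s_d$ by
$$
\partial=\frac{w^2+aw+b}{u-\Psi w}\,\frac{d}{dw},\qquad
y_j=\partial^j\Bigl(\frac{w}{u-\Psi w}\Bigr)\Big|_{w=0},
$$
$$
\exp\Bigl(-\sum_{d\ge1}s_dx^d\Bigr)=1+\Psi\sum_{j\ge1}y_jx^j .
$$

\begin{theorem}\label{Thm:identity}
Let $n\ge3$. Under the substitution
\begin{equation}\label{Eq:subst}
t'(z)=\frac{1+b\Psi z}{1+az+bz^2}
\end{equation}
we have
$$
Z_n=(u+b\Psi^2)\,u^{n-2}\exp\Bigl(\sum_{d\ge1}s_d\kappa_d\Bigr).
$$
\end{theorem}

\begin{example}\label{Ex:low}
The coefficients of $a^2$ and $b$ give
$$
4C_n+3M_n=6(n-1)(n-2)\Psi,\qquad C_n=3(n-2)\Psi+3\kappa_1 .
$$
These are the relations~(\ref{Eq:LZ}), with $\Delta_n=n\Psi-\kappa_1$. The
coefficients of $a^3$ and $ab$ give
\begin{eqnarray*}
6\Sigma_3+4\Sigma_{21}+3\Sigma_{1^3}&=&4(n-1)(n-2)(n-3)\Psi^2,\\
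3\Sigma_3+\Sigma_{21}&=&6(n-2)(n-3)\Psi^2+6(n-4)\Psi\kappa_1-6\kappa_2 .
\end{eqnarray*}
For $n=5$ the stratum $\Sigma_{1^3}$ is empty, so
$\Sigma_3=8\Psi^2+4\Psi\kappa_1-4\kappa_2$. The intersection number of this
class with $\Psi^5$ is $8\cdot25+4\cdot15-4=256$, in agreement with Hurwitz's
formula.
\end{example}

Our last theorem allows any number of degenerate critical values.

\begin{theorem}\label{Thm:several}
Let $n\ge3d+1$. The classes $\Sigma_K$ of codimension~$d$ such that all members
of $K$ are deep are linearly independent. If $r_d(n)$ is the dimension of the
span of all strata of codimension~$d$, and $m_d$ is the number of multisets $K$
of codimension~$d$, then
$$
\log r_d(n)\;\sim\;\log m_d\;\sim\;\frac{\pi^2}{6}\,\frac{d}{\log d}
\qquad(d\to\infty),
$$
uniformly in $n\ge3d+1$.
\end{theorem}

\begin{corollary}\label{Cor:conj}
The algebra generated by all the strata $\Sigma_K$ is generated by $C_n$ and
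$M_n$ if and only if $n\le5$. The minimal number of its homogeneous generators
tends to infinity with~$n$.
\end{corollary}

We do not obtain a presentation of this larger algebra. In particular, we do
not determine how many new generators come from the strata with several
degenerate critical values.

\subsection{Earlier work and the basis of the approach}

Kazarian and Lando~\cite{KL1} expressed the strata of codimension two through a
list of basic classes longer than $\Psi,\Delta_n$, which already suggested that
two generators are not enough. They treated higher codimensions modulo
nonisolated singularities in~\cite{KL2}. Kazarian, Lando, and Zvonkine included
the nonisolated singularities~\cite{KLZ1} and gave a recursion for the loci
with a prescribed fiber over~$0$~\cite{KLZ2}. This recursion is a case of
Gathmann's formula~\cite{Gathmann}, and it is our main geometric input. These
works compute the classes, but as far as we know the relations between the
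classes had not been determined. A similar question for the
${\rm PGL}_2$-equivariant classes of strata of binary forms was studied by
Spink and Tseng~\cite{ST}.

We rewrite the recursion as an equation for polynomials in one variable. In
this form it shows how $Z_n$ restricts to the boundary of $\ocM_n$. The
mechanism is that of Givental's action on a commutative algebra
(see~\cite{KMS}), though we give a direct proof. The
substitution~(\ref{Eq:subst}) makes the bilinear form that governs the
restriction have rank one. The $\kappa$-classes then appear, as they do in the
rank one theories of Kaufmann, Manin, and Zagier~\cite{KMZ}. To exclude further
relations we integrate the strata over boundary cycles. We show that the
resulting polynomials in the variables $t_k$ fill the whole ideal which says
that $1/t'(z)$ is quadratic.

\subsection{Plan of the paper}

Section~2 introduces the spaces and the generating functions. Section~3
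contains the proofs of Theorem~\ref{Thm:identity} and
Theorem~\ref{Thm:algebra}(a). The independence statements are proved in
Section~4.

\section{Main definitions}

\subsection{Moduli spaces and Hurwitz spaces}

We label marked points and poles by a finite set $N$ and write $\ocM_N$,
$\cH_N$, $Z_N$. Let $\cL_i$ be the cotangent line at the $i$th point and
$\psi_i=c_1(\cL_i)$. We use the following standard facts~\cite{AC}. If $\pi$
forgets a point with cotangent class $\psi$, then
$$
\kappa_d=\pi_*\psi^{d+1}\ \mbox{ downstairs},\qquad
\kappa_d=\pi^*\kappa_d+\psi^d\ \mbox{ upstairs}.
$$
On a boundary divisor, $\kappa_d$ restricts to
$\kappa_d\otimes1+1\otimes\kappa_d$, and the class of the normal bundle is
minus the sum of the two $\psi$-classes at the node. The integrals of
$\kappa_d$ and of $\psi_i^d$ over $\ocM_{d+3}$ equal~$1$.

The space $\cH_N$ is the total space of the bundle
$\C\oplus\bigoplus_{i\in N}\cL_i^\vee$ over $\ocM_N$, and multiplication of
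functions by constants is the scalar action of $\C^*$~\cite{LZ}. An invariant
subvariety therefore has a class in $H^*_{\C^*}(\cH_N)=H^*(\ocM_N)[\Psi]$. The
ring $H^*(\P\cH_N)$ is the quotient of this ring by
$\Psi\prod_i(\Psi-\psi_i)$, so the two rings agree in degrees $\le|N|$. From
now on all classes are equivariant. We set
$$
\sigma_K=\Sigma_K|_{\Psi=0}\in H^*(\cH_N)=H^*(\ocM_N),\qquad
\sigma_\emptyset=1 .
$$

\subsection{Functions with a prescribed fiber}

Let $X_\lambda\subset\cH_N$ be the closure of the set of rational functions
that have type $\lambda$ over~$0$. Suppose $|\lambda|\ge2$. The degenerate
critical value is a regular function of weight one on the normalization of
$\Sigma_\lambda$. Adding constants to functions identifies this normalization
with the product of $\C$ and the zero locus of that function. Hence
$[X_\lambda]=\Psi\Sigma_\lambda$. Further, $X_{(1)}$ is the divisor of the
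product of the $2|N|-2$ critical values, and $X_\emptyset=\cH_N$. Thus
$$
Z_N=\sum_\lambda t_\lambda[X_\lambda].
$$

Now let $|N|\ge2$ and mark one more point, the {\em root} $\bullet$, which is
not a pole. Write $N^\bullet=N\sqcup\{\bullet\}$ and $\psi=\psi_\bullet$. The
stable functions with a root form the bundle
$\cH_N^\bullet=\C\oplus\bigoplus_{i\in N}\cL_i^\vee$ over $\ocM_{N^\bullet}$,
the first coordinate being the value at the root.

For a Laurent series in $z$ we denote its polar part by $[\,\cdot\,]_-$ and its
constant term by $\CT$. We put $w=1/z$ and $\theta=w\,d/dw$, and we write
$[w]\phi$ for the coefficient of $w^1$ in~$\phi$. Let
$\Lambda=\C[t_1,t_2,\dots]$ and
$$
P=\Psi-z\,t'(z).
$$

\begin{definition}
For $k\ge1$, let $X_{k,\lambda}$ be the closure of the set of rational
functions with a zero of order $k$ at the root whose other critical points
over~$0$ have multiplicities $\lambda$. We take its class in the subbundle
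$\bigoplus\cL_i^\vee$ of $\cH_N^\bullet$, where it has codimension
$k-1+|\lambda|$, and set
$$
\xi_N=\sum_{k\ge1}\sum_\lambda t_\lambda[X_{k,\lambda}]\,w^k,\qquad
\Phi_N=[P\xi_N]_- .
$$
For a one-element set we put $\Phi_{\{i\}}=\Psi w$.
\end{definition}

Both $\xi_N$ and $\Phi_N$ are polynomials in $w$ without constant term, with
coefficients in $H^*(\ocM_{N^\bullet})\otimes\Lambda[\Psi]$. For $|N|=2$ we
have $\xi_N=w+\Psi w^2$ and $\Phi_N=\Psi^2w^2$.

\subsection{Gluing functions along a sheet}

The next construction is a version of the local product structure of Hurwitz
spaces used in~\cite{Zvonkine,KLZ2}.

\begin{proposition}\label{Prop:glue}
Let $n_1,n_2\ge2$ and $n=n_1+n_2-1$. There is a ring homomorphism
$H^*(\cH_n)\to H^*(\cH_{n_1})\otimes H^*(\cH_{n_2})$ such that
$$
\sigma_K\mapsto\sum\sigma_{K_1}\otimes\sigma_{K_2}
$$
for every $K$. The sum is over the ordered pairs of multisets with union~$K$.
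\end{proposition}

\paragraph{Proof.}
Write $N=N_1\cup N_2$ with $|N_i|=n_i$ and $|N_1\cap N_2|=1$. Choose open discs
$B_1,B_2\subset\C$ with disjoint closures. Let $U_i\subset\cH_{N_i}$ be the
open set of functions all of whose critical values, including the values at the
nodes, lie in $B_i$. The homotheties about the center of $B_i$ retract $U_i$
and $\cH_{N_i}$ onto the same section. So $H^*(U_i)=H^*(\cH_{N_i})$.

Outside $B_i$ a function $f_i\in U_i$ is a trivial covering, with sheets
labeled by $N_i$. Add to it trivial sheets labeled by $N\setminus N_i$. Take
the first of the resulting maps over $\CP^1\setminus\overline B_2$ and the
second over $\CP^1\setminus\overline B_1$, and glue them according to the
labels. The new curve is connected and has genus~0, because $N_1$ and $N_2$
share exactly one label. The construction works in families and gives an
injective holomorphic map $U_1\times U_2\to\cH_N$. Both manifolds have
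dimension $2n-2$, so this map is an open embedding. The preimage of $\Sigma_K$
is the union of the sets $(\Sigma_{K_1}\cap U_1)\times(\Sigma_{K_2}\cap U_2)$.
\qed

\bigskip

Since $\cH_2\cong\C^2$, the case $n_2=2$ shows that {\em a polynomial relation
between the classes $\sigma_K$ on $\ocM_n$ also holds on $\ocM_{n'}$ for
$3\le n'\le n$.}

\section{Cohomological identities}

\subsection{The recursion}

We quote \cite[Theorem~2.6]{Gathmann} in the form given in
\cite[Theorem~3.3]{KLZ2}. Consider stable functions with a root and further
marked points $x_1,\dots,x_m$. Let $X$ be the closure of the set of rational
functions with zeros of order $k\ge0$ at the root and $k_j\ge1$ at $x_j$. The
$k$th derivative at the root is a section of $\cL_\bullet^{\otimes k}$
over~$X$. Its divisor consists of the following loci.
\begin{itemize}
\item The locus where the order at the root is $k+1$, with multiplicity one.
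\item The loci where the root lies on a component contracted to~$0$, which
carries the points $x_j$, $j\in J$, and meets the rest of the curve at $\ell$
zeros of orders $r_1,\dots,r_\ell$. Here $|J|+\ell\ge2$ and
$\sum r_i=k+\sum_{j\in J}k_j$. The multiplicity is $r_1\cdots r_\ell$.
\end{itemize}

Let $\cB$ be a partition of $N$ into $\ell\ge2$ blocks. We denote by
$$
\iota_\cB:\ \ocM_{\ell+1}\times\prod_{B\in\cB,\ |B|\ge2}\ocM_{B^\bullet}
\ \longrightarrow\ \ocM_{N^\bullet}
$$
the boundary stratum whose first factor carries the root and the one-element
blocks. The other factors are attached to the first one by their roots.

\begin{proposition}\label{Prop:rec}
Put $Y_B=\theta\xi_B$ for $|B|\ge2$ and $Y_{\{i\}}=(\Psi-\psi_i)w$. Then
\begin{equation}\label{Eq:rec}
\Phi_N+\psi\,\theta\xi_N=\sum_\cB\iota_{\cB*}\prod_{B\in\cB}Y_B
\qquad(|N|\ge2).
\end{equation}
If $\pi$ forgets the root, then
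\begin{equation}\label{Eq:rec0}
\pi^*Z_N=\CT(zt'\xi_N)\qquad(|N|\ge3).
\end{equation}
\end{proposition}

\paragraph{Proof.}
Take all $k_j\ge2$. The map to $\cH_N^\bullet$ that forgets $x_1,\dots,x_m$ is
proper on~$X$. We regard the $k$th derivative as a section of the pull-back of
$\cL_\bullet^{\otimes k}$ from $\cH_N^\bullet$. This affects the multiplicities
only for $\ell=1$, and the divisor now has class $(\Psi+k\psi)[X]$. Push it
forward, and sum over $m$ and $k_1,\dots,k_m$ with the weights
$\frac1{m!}\prod t_{k_j-1}$. Write $\xi_N=\sum\xi_{N,k}w^k$. For $k\ge1$ the
sum equals $(\Psi+k\psi)\xi_{N,k}$. We list the contributions of the
components.

The first locus contributes $\xi_{N,k+1}$.

If $\ell=1$ and $J=\{j\}$, the point $x_j$ collides with the root $x$. Locally
the function is $(\zeta-x)^k(\zeta-x_j)^{k_j}$ times a unit, and $x-x_j$ is an
equation of this divisor in $X$. So the derivative vanishes to order $k_j$.
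These loci contribute $\sum_{r\ge2}r\,t_{r-1}\xi_{N,k+r}$. Together with the
first locus they give the coefficient of $w^k$ in $zt'\xi_N$.

The other loci with $J\ne\emptyset$ contribute zero. Indeed, the points $x_j$
move on the contracted component, so the forgetful map has fibers of positive
dimension.

If $J=\emptyset$, the branches define a partition $\cB$ of the poles. The
functions that vanish on the root component form a subbundle of
$\iota_\cB^*\bigoplus\cL_i^\vee$, obtained by omitting $\cL_i^\vee$ for each
block $\{i\}$. Such a block has a simple zero at the node and gives the Euler
class $\Psi-\psi_i$. A larger block $B$ with a zero of order $r$ at the node
gives $r\,\xi_{B,r}$, if we include its share of the multiplicity. The total is
the coefficient of $w^k$ on the right of~(\ref{Eq:rec}). This
proves~(\ref{Eq:rec}).

For $k=0$ there are no loci with $J=\emptyset$. The same computation, with
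classes taken in the whole of $\cH_N^\bullet$, gives
$\Psi\,\pi^*Z_N=\Psi\CT(zt'\xi_N)$. \qed

\subsection{Restriction to the boundary}

Let $A=w\Lambda[\Psi^{\pm1}][w]$. We expand $1/P$ as a power series in $z$ and
set, for $\phi\in A$,
$$
D\phi=\theta[\phi/P]_-,\qquad \tr\phi=\Psi\CT(\phi/P).
$$
These operators are extended linearly to cohomology classes with values in $A$.

\begin{lemma}\label{Lem:trace}
Let $\xi_i\in A$ and $\phi_i=[P\xi_i]_-$, $i=1,2$. Then
$$
D\phi_i=\theta\xi_i,\qquad \tr\phi_i=\CT(zt'\xi_i),\qquad
\tr(\phi_1\phi_2)=\tr\phi_1\tr\phi_2+\Psi\CT(zt'\xi_1\xi_2).
$$
\end{lemma}

\paragraph{Proof.}
We have $\phi_i=P\xi_i+\eta_i$, where $\eta_i$ is the regular part of
$zt'\xi_i$. This gives the first two formulas. For the third, write
$$
\phi_1\phi_2/P=P\xi_1\xi_2+\xi_1\eta_2+\xi_2\eta_1+\eta_1\eta_2/P.
$$
The constant terms of the summands are $-c$, $c$, $c$, and
$\eta_1(0)\eta_2(0)/\Psi$, where $c=\CT(zt'\xi_1\xi_2)$. \qed

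\bigskip

For $|N|\ge2$ and elements $\phi_i\in A$, $i\in N$, define a multilinear
expression $\Omega_N\in H^*(\ocM_{N^\bullet})\otimes A$ recursively by
\begin{equation}\label{Eq:Omega}
(1+\psi D)\,\Omega_N=\sum_\cB\iota_{\cB*}
\prod_{\{i\}\in\cB}(\phi_i-\psi_iD\phi_i)
\prod_{B\in\cB,\ |B|\ge2}D\Omega_B .
\end{equation}
The operator $1+\psi D$ is invertible, since $\psi$ is nilpotent. The component
of $\Omega_N$ in $H^0$ is $\prod\phi_i$. As $D(\Psi w)=w$,
equation~(\ref{Eq:rec}) says that
$$
\Phi_N=\Omega_N(\Psi w,\dots,\Psi w).
$$

For a proper subset $S\subset N$ with $|S|\ge2$, let $N/S$ be obtained by
replacing $S$ with a single element~$s$. Let
$\delta_S=\ocM_{(N/S)^\bullet}\times\ocM_{S^\bullet}$ be the corresponding
boundary divisor.

\begin{proposition}\label{Prop:split}
The restriction of $\Omega_N$ to $\delta_S$ is obtained from $\Omega_{N/S}$ by
substituting $\phi_s=\Omega_S$.
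\end{proposition}

\paragraph{Proof.}
We use induction on $|N|$ and restrict~(\ref{Eq:Omega}) to $\delta_S$. The
image of $\iota_\cB$ meets $\delta_S$ only if $S$ lies in a block or is a union
of blocks. The intersection is transversal unless $S$ is itself a block.

The partitions in which $S$ lies strictly inside a block give, by induction,
the terms of the recursion for $N/S$ in which $\{s\}$ is not a block.

Now fix a partition of $N\setminus S$, and let $\psi'$ be the root class on
$\ocM_{S^\bullet}$. If $S$ is a block, the self-intersection formula gives the
factor $-(\psi_s+\psi')D\Omega_S$. The partitions of $S$ into two or more
blocks together give the factor $(1+\psi'D)\Omega_S$, by~(\ref{Eq:Omega})
for~$S$. The sum of these factors is $\Omega_S-\psi_sD\Omega_S$, which is the
factor of the block $\{s\}$.

So the two expressions agree after applying the invertible operator
$1+\psi D$. \qed

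\bigskip

Let $N=N_1\sqcup N_2$ with $N_i\ne\emptyset$ and $|N|\ge3$. Let
$\delta\subset\ocM_N$ be the boundary divisor separating $N_1$ from $N_2$, or
the whole space if one of the sets has a single element. The map $\pi$ sends
the image of $\iota_{\{N_1,N_2\}}$ isomorphically onto $\delta$. We have
$\pi^*Z_N=\tr\Phi_N$ by~(\ref{Eq:rec0}), so Proposition~\ref{Prop:split} gives
\begin{equation}\label{Eq:Zsplit}
Z_N|_\delta=\tr(\Phi_{N_1}\Phi_{N_2}).
\end{equation}
In particular, if the root is regarded as one more pole, then
\begin{equation}\label{Eq:leaf}
Z_{N^\bullet}=\tr(\Psi w\,\Phi_N)\qquad(|N|\ge2).
\end{equation}

\subsection{The relations}

\paragraph{Proof of Theorem~\ref{Thm:identity}.}
We make the substitution~(\ref{Eq:subst}) and work over
$\C[a,b,\Psi^{\pm1},u^{-1}]$. Then
$$
\frac1P=\frac{1+az+bz^2}{\Psi-uz}=-\frac{\rho}{w},\qquad\mbox{where}\quad
\rho=\frac{w^2+aw+b}{u-\Psi w}.
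$$
By~(\ref{Eq:leaf}), $Z_3=\tr(\Psi^3w^3)=(u+b\Psi^2)u$. This is the case $n=3$.

For $\phi\in A$, the rational function $\phi/P$ is a polynomial in $w$ plus a
multiple of $1/(\Psi w-u)$. Comparing the coefficients of $z^0$ and $z^1$, we
find
$$
-\frac{\rho\phi}{w}=[\phi/P]_-+\frac{\tr\phi}{\Psi}
+\frac{\tr(\Psi w\phi)}{\Psi(\Psi w-u)} .
$$
Setting $w=0$ in this equality, and applying $\theta$ to it, we obtain
respectively
\begin{eqnarray}
u\tr\phi&=&\tr(\Psi w\phi)-b\Psi\,[w]\phi,\label{Eq:w0}\\
D\phi&=&-E\phi+\tr(\Psi w\phi)\,u^{-1}\theta y .\label{Eq:DE}
\end{eqnarray}
Here $y=w/(u-\Psi w)$ and $E\phi=\theta(\rho\phi/w)$. We view $E$ as an
operator on power series in $w$ without constant term. It lowers the order in
$w$ by at most one.

Substituting (\ref{Eq:DE}) and (\ref{Eq:leaf}) into~(\ref{Eq:rec}) gives
$$
\Phi_N=\sum_{j\ge0}\psi^jE^j\Bigl(-\psi\,Z_{N^\bullet}\,u^{-1}\theta y
+\sum_\cB\iota_{\cB*}\prod_{B\in\cB}Y_B\Bigr).
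$$
The term of a partition with $\ell$ blocks is divisible by $w^\ell$. It is
annihilated by $\psi^{\ell-1}$, because the root lies on the factor
$\ocM_{\ell+1}$. Hence it does not contribute to the coefficient of $w^1$. For
any power series $F$ in $w$ we have $E\theta F=\theta\partial F$ and
$b\,[w]\theta F=u\,(\partial F)(0)$. Therefore
\begin{equation}\label{Eq:w1}
b\,[w]\Phi_N=-Z_{N^\bullet}\sum_{j\ge1}y_j\psi^j .
\end{equation}
For $|N|\ge3$, equation~(\ref{Eq:w0}) with $\phi=\Phi_N$ now reads
$$
u\,\pi^*Z_N=Z_{N^\bullet}\Bigl(1+\Psi\sum_{j\ge1}y_j\psi^j\Bigr)
=Z_{N^\bullet}\exp\Bigl(-\sum_{d\ge1}s_d\psi^d\Bigr).
$$
Since $\kappa_d=\pi^*\kappa_d+\psi^d$, the theorem follows by induction
on~$n$. \qed

\bigskip

Put $W_j=y_j|_{\Psi=0}$. Then $W_j=W^{(j)}(0)$, where
\begin{equation}\label{Eq:Riccati}
W'=W^2+aW+b,\qquad W(0)=0 .
\end{equation}
Give $a$ and $b$ the weights $1$ and $2$. The polynomial
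$W_j=a^{j-1}b+\cdots$ has weight $j+1$ and is divisible by~$b$. Let
$\bar t_\lambda(a,b)$ be the value of $t_\lambda$ for $t'=1/(1+az+bz^2)$. We
have $s_d\equiv-\Psi W_d$ modulo $\Psi^2$. So the terms of
Theorem~\ref{Thm:identity} that are linear in $\Psi$ give
\begin{equation}\label{Eq:modPsi}
\sum_{|\lambda|=d+1}\bar t_\lambda(a,b)\,\sigma_\lambda=-W_d(a,b)\,\kappa_d
\qquad(d\ge1).
\end{equation}

\paragraph{Proof of Theorem~\ref{Thm:algebra}(a).}
By Example~\ref{Ex:low}, $\Psi\in\cS_n$. Subtract $1$ from the identity of
Theorem~\ref{Thm:identity}, divide by $\Psi$, and take the part of weight $d+1$
in $a,b$. We obtain~(\ref{Eq:modPsi}) with $\Sigma_\lambda$ in place of
$\sigma_\lambda$, up to a polynomial in $\Psi$ and in the strata
$\Sigma_\mu$ and $\kappa$-classes of degree less than~$d$. Since $W_d\ne0$,
induction on $d$ shows that $\kappa_d\in\cS_n$.

Next, $\bar t_1=-a/2$ and $\bar t_2=(a^2-b)/3$. So the monomials
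$\bar t_\lambda$ with $|\lambda|=d+1$ and $\lambda$ not deep form a basis of
the polynomials of weight $d+1$ in $a,b$. The same relation can therefore be
solved for all the classes $\Sigma_\lambda$ with $\lambda$ not deep. A second
induction on $d$ completes the proof. \qed

\section{Independence of the strata}

\subsection{Test cycles}

The variables $t_k$ are now independent again. Write
$$
q(z)=1/t'(z)=1+q_1z+q_2z^2+\cdots,\qquad I=(q_3,q_4,\dots)\subset\Lambda .
$$
We give $t_k$ and $q_k$ the weight $k$, and $w$ the weight~$1$. A subscript on
a graded space denotes its component of the given weight. The $q_k$ are free
generators of $\Lambda$, and $\C[q_1,q_2]=\C[t_1,t_2]$. Hence
\begin{equation}\label{Eq:sum}
\Lambda=\C[t_1,t_2]\oplus I .
\end{equation}
Put $g_k=W_{k+1}(q_1,q_2)/q_2$. It has weight $k$, and $g_0=1$.

\begin{definition}
A {\em test} is a closed boundary stratum $T\subset\ocM_{N^\bullet}$, possibly
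the whole space, such that $\dim T>0$ and $|N|\le3\dim T$. We set
$$
\phi_T=\int_T\Phi_N\Big|_{\Psi=0},\qquad \xi_T=\int_T\xi_N\Big|_{\Psi=0},
$$
and denote by $V\subset w\Lambda[w]$ the $\C$-span of all the $\phi_T$.
\end{definition}

The polynomial $\phi_T$ has weight $\dim T$, so $V$ is graded. Since
$Z_N\equiv1$ modulo $\Psi$ and $\dim T>0$, equation~(\ref{Eq:rec0}) gives
$\CT(zt'\xi_T)=0$. Thus $zt'\xi_T=-\phi_T+O(z)$, that is,
\begin{equation}\label{Eq:xiT}
\xi_T=-[wq\,\phi_T]_- .
\end{equation}

\begin{lemma}\label{Lem:V}
{\rm (i)} The space $V$ is closed under multiplication.

{\rm (ii)} For $\phi_1,\phi_2,\phi_3\in V$ there is $\phi\in V$ with
$[w]\phi=\CT(q\,\phi_1\phi_2\phi_3)$.

{\rm (iii)} For each $k\ge0$ there is $\phi\in V_{k+1}$ with
$[w]\phi\equiv g_k$ modulo~$I$. In particular, $w\in V$.
\end{lemma}

\paragraph{Proof.}
(i) Attach two tests $T_1,T_2$ by their roots to a new component that carries a
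new root. The stratum $T=\ocM_3\times T_1\times T_2$ is a test, and
$\phi_T=\phi_{T_1}\phi_{T_2}$ by Proposition~\ref{Prop:split}.

(ii) By linearity we may assume that $\phi_i=\phi_{T_i}$. Form the test
$T=\ocM_4\times T_1\times T_2\times T_3$ in the same way. Let $T'$ be a test
obtained from $T_1,T_2,T_3$ by applying the construction of~(i) twice. The
right-hand side of~(\ref{Eq:Omega}) is divisible by $w^2$, so
$[w]\Omega=-\psi\,[w]D\Omega$. Integrate this over $\ocM_4$, with the three
inputs $\int_{T_i}\Phi$. Their product is $\int_{T'}\Phi$, so
$$
[w]\int_T\Phi=-[w]\,D\int_{T'}\Phi=-[w]\int_{T'}\xi .
$$
Now set $\Psi=0$ and apply~(\ref{Eq:xiT}) to $T'$.

(iii) Take $T=\ocM_{N^\bullet}$ with $|N|=k+3$. At $\Psi=0$ the
substitution~(\ref{Eq:subst}) is the reduction modulo $I$, with $q_1=a$ and
$q_2=b$. Integrating~(\ref{Eq:w1}) over $T$ gives $[w]\phi_T\equiv-g_k$. \qed

\bigskip

Gluing the roots of two tests $T_i\subset\ocM_{N_i^\bullet}$ to each other, we
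obtain a boundary stratum $T_1\times T_2\subset\ocM_{N_1\sqcup N_2}$.

\begin{lemma}\label{Lem:value}
If $d=\dim T_1+\dim T_2$, then
$$
\sum_{|\lambda|=d+1}t_\lambda\int_{T_1\times T_2}\sigma_\lambda
=-\CT(wq\,\phi_{T_1}\phi_{T_2}).
$$
\end{lemma}

\paragraph{Proof.}
Integrate~(\ref{Eq:Zsplit}) over $T_1\times T_2$ and apply
Lemma~\ref{Lem:trace}. Both integrals $\int_{T_i}\tr\Phi_{N_i}$ are divisible
by $\Psi$. Comparing the coefficients of $\Psi^1$, we see that the left-hand
side equals $\CT(zt'\xi_{T_1}\xi_{T_2})$. By~(\ref{Eq:xiT}), the series
$\zeta_i=\xi_{T_i}+wq\,\phi_{T_i}$ are regular at $z=0$. Hence
$$
0=\CT(zt'\zeta_1\zeta_2)
=\CT(zt'\xi_{T_1}\xi_{T_2})+\CT(wq\,\phi_{T_1}\phi_{T_2}).
$$
The cross terms $\xi_{T_1}\phi_{T_2}$ and $\xi_{T_2}\phi_{T_1}$ drop out
because they have no constant term. \qed

\subsection{Products of two tests}

\begin{lemma}\label{Lem:g}
The products $g_kg_l$ with $0\le k\le l$ and $k+l=m$ form a basis of
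$\C[q_1,q_2]_m$.
\end{lemma}

\paragraph{Proof.}
The number of products is $\lfloor m/2\rfloor+1$, which is the dimension of the
space. So it suffices to rule out a relation $\sum c_{ij}W_iW_j=0$, where
$i,j\ge1$, $i+j=m+2$, and $c_{ij}=c_{ji}$.

The function $h(x)=\sum_{r\ge1}e^{rx}$, $x<0$, satisfies $h'=h^2+h$. For each
$x_0<0$ the function $W(x)=h(x_0+x)-h(x_0)$ therefore
solves~(\ref{Eq:Riccati}) for some $a$ and~$b$. So the relation implies
$\sum c_{ij}h^{(i)}h^{(j)}=0$. Put $Q(x)=\sum c_{ij}x^i(1-x)^j$. The
coefficient of $e^{rx}$ gives
$$
\sum_{s=0}^rQ(s/r)=0\qquad\mbox{for all }r\ge1 .
$$
By the Euler--Maclaurin formula, this sum is a Laurent polynomial in~$r$. For
$k\ge1$ its coefficient of $r^{1-2k}$ is a nonzero multiple of
$Q^{(2k-1)}(1)-Q^{(2k-1)}(0)$. Since $Q(1-x)=Q(x)$, this difference equals
$-2Q^{(2k-1)}(0)$. Thus $Q$ is even. Together with the symmetry this makes $Q$
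periodic, hence constant. As $Q(0)=0$, all the $c_{ij}$ vanish. \qed

\bigskip

Denote by $V^r$ the span of the products of $r$ elements of~$V$.

\begin{proposition}\label{Prop:V2}
We have $V^2=w^2\Lambda[w]$.
\end{proposition}

\paragraph{Proof.}
We prove the equality in weight $d$, assuming it in all lower weights. Let
$U=\{[w]\phi:\phi\in V\}$, a graded subspace of~$\Lambda$.

For $m\le d$, the space $(V^3)_m$ contains
$w\,(V^2)_{m-1}=(w^3\Lambda[w])_m$. Since $\CT(q\,w^j)=q_j$,
Lemma~\ref{Lem:V}(ii) gives $I_m\subset U$. Lemma~\ref{Lem:V}(iii) then gives
$g_m\in U$. In particular $1\in U$. By Lemma~\ref{Lem:g} and~(\ref{Eq:sum}),
the products of two elements of $U$ span $\Lambda_m$ for all $m\le d$.

Let $m\le d-2$ and $F\in\Lambda_m$. By the above, $(V^2)_{m+2}$ contains an
element $Fw^2+O(w^3)$. Multiplication by $w$ preserves $V$, so $(V^2)_d$
contains an element $Fw^{d-m}+O(w^{d-m+1})$. These elements span
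$(w^2\Lambda[w])_d$. \qed

\begin{proposition}\label{Prop:linear}
For $d\ge1$, the class $\kappa_d$ and the classes $\sigma_\lambda$ with
$\lambda$ deep and $|\lambda|=d+1$ are linearly independent on $\ocM_{3d+1}$.
\end{proposition}

\paragraph{Proof.}
Suppose that $c\,\kappa_d+\sum c_\lambda\sigma_\lambda=0$.
By~(\ref{Eq:modPsi}), $\kappa_d$ is a linear combination of the classes
$\sigma_\lambda$ with coefficients independent of~$n$. So the relation holds on
every $\ocM_n$ with $n\le3d+1$, by Proposition~\ref{Prop:glue}.

Define a linear form $L$ on $\Lambda_{d+1}$ by $L(t_\lambda)=c_\lambda$ for
$\lambda$ deep and $L(t_\lambda)=0$ otherwise. Integrate the relation over the
strata $T_1\times T_2$ of dimension~$d$. They have at most $3d$ marked points,
and $\kappa_d$ vanishes on them, because both factors have dimension less
than~$d$. By Lemma~\ref{Lem:value} and Proposition~\ref{Prop:V2}, $L$ vanishes
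on $\CT(wq\,\phi)$ for all $\phi\in(w^2\Lambda[w])_d$. Since
$\CT(wq\,w^j)=q_{j+1}$, it vanishes on $I_{d+1}$. It also vanishes on
$\C[t_1,t_2]_{d+1}$, so $L=0$ by~(\ref{Eq:sum}). Finally $c=0$, because
$\kappa_d\ne0$ on $\ocM_{d+3}$. \qed

\subsection{Proofs of the independence theorems}

\paragraph{Proof of Theorem~\ref{Thm:algebra}(b).}
A relation of degree at most $d$ in $H^*(\P\cH_n)$ also holds in
$H^*(\ocM_n)[\Psi]$. We may assume that it is homogeneous. Divide it by the
highest possible power of $\Psi$ and set $\Psi=0$. We obtain a nontrivial
relation, of some degree $e\le d$, between the classes $\kappa_j$ and the
$\sigma_\lambda$ with $\lambda$ deep. By~(\ref{Eq:modPsi}), the homomorphisms
of Proposition~\ref{Prop:glue} send each of these classes $x$ to
$x\otimes1+1\otimes x$. In particular the relation holds on $\ocM_{3e+1}$.

Choose a monomial of the relation with the largest number $r$ of factors, and
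let $d_1,\dots,d_r$ be their degrees. Iterating Proposition~\ref{Prop:glue}
gives a homomorphism
$$
H^*(\ocM_{3e+1})\to H^*(\ocM_{3d_1+1})\otimes\dots\otimes H^*(\ocM_{3d_r+1}).
$$
Apply it to the relation and take the component of multidegree
$(d_1,\dots,d_r)$. Monomials with fewer than $r$ factors contribute zero. A
monomial with $r$ factors contributes the sum of the tensors
$x_1\otimes\dots\otimes x_r$ over all orderings of its factors with
$\deg x_i=d_i$. By Proposition~\ref{Prop:linear}, distinct tensors of this form
are linearly independent. So the coefficient of the chosen monomial is zero, a
contradiction. \qed

\paragraph{Proof of Theorem~\ref{Thm:several}.}
A linear relation between the $\Sigma_K$ gives one between the $\sigma_K$ on
$\ocM_{3d+1}$. Choose a multiset occurring in it with the largest number $r$ of
members, and let $d_1,\dots,d_r$ be their codimensions. Apply the same
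homomorphism and take the same component as above. Then $\sigma_K$ contributes
the sum of $\sigma_{\lambda^1}\otimes\dots\otimes\sigma_{\lambda^r}$ over the
distinct orderings $(\lambda^1,\dots,\lambda^r)$ of $K$ with
$|\lambda^i|=d_i+1$. Proposition~\ref{Prop:linear} again gives a contradiction.

We turn to the asymptotics. Clearly $r_d(n)\le m_d$. For the lower bound put
$k=\lfloor6\pi^{-2}\log^2d\rfloor$ and $c=\lfloor d/k\rfloor-2$. Since
$\log p(k)\sim\pi\sqrt{2k/3}$, there are $d^{2+o(1)}$ deep partitions of $k+1$.
Choose $c$ distinct ones, and complete them to codimension $d$ by a partition
with one part. The resulting strata are independent, so
$$
\log r_d(n)\ge c\,\log\bigl(d^{2+o(1)}/c\bigr)
=\Bigl(\frac{\pi^2}{6}+o(1)\Bigr)\frac{d}{\log d}.
$$
For the upper bound we use
$\sum m_dx^d=\prod_{j\ge1}(1-x^j)^{-p(j+1)}$ and the classical inequality
$\sum p(j)e^{-\varepsilon j}\le e^{\pi^2/(6\varepsilon)}$. For
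$0<\varepsilon<1$ they give
$$
\log m_d\le\varepsilon d+O\bigl(\varepsilon^{-1}e^{\pi^2/(6\varepsilon)}\bigr).
$$
It remains to take $\varepsilon=(1+\eta)\pi^2/(6\log d)$ with an arbitrarily
small fixed $\eta>0$. \qed

\paragraph{Proof of Corollary~\ref{Cor:conj}.}
By Example~\ref{Ex:low}, the classes $C_n,M_n$ generate the same algebra as
$\Psi,\kappa_1$. For $n\le5$ the $S_n$-invariant part of $H^*(\ocM_n)$ is
one-dimensional in each degree from $0$ to $n-3$. It is generated by
$\kappa_1$, since $\int_{\ocM_4}\kappa_1=1$ and $\int_{\ocM_5}\kappa_1^2=5$.
All strata are $S_n$-invariant, so they are polynomials in $\Psi$
and~$\kappa_1$.

Let $n\ge6$. The class $\kappa_2$ lies in $\cS_n$. If it were a polynomial in
$\Psi$ and $\kappa_1$, we would have $\kappa_2=c\,\kappa_1^2$ on $\ocM_n$.
Integration over a boundary stratum $\ocM_4\times\ocM_4$ gives $c=0$. But the
integral of $\kappa_2$ over a boundary stratum $\ocM_5$ equals~$1$.

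Finally, an algebra with $r$ homogeneous generators has dimension at most
$(d+1)^r$ in degree~$d$. Theorem~\ref{Thm:several} with
$d=\lfloor(n-1)/3\rfloor$ shows that $r$ tends to infinity with~$n$. \qed

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello, M.~Cornalba, {\it Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. {\bf 5} (1996).

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, {\it Hurwitz
numbers and intersections on moduli spaces of curves}, Invent. Math.
{\bf 146} (2001).

\bibitem{Gathmann} A.~Gathmann, {\it Absolute and relative Gromov--Witten
invariants of very ample hypersurfaces}, Duke Math. J. {\bf 115} (2002).

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin, D.~Zagier, {\it Higher Weil--Petersson
volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys.
{\bf 181} (1996).

\bibitem{KL1} M.~Kazarian, S.~Lando, {\it Towards the intersection theory on
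Hurwitz spaces}, Izv. Math. {\bf 68} (2004); arXiv:math/0410388.

\bibitem{KL2} M.~Kazarian, S.~Lando, {\it Thom polynomials for maps of curves
with isolated singularities}, Proc. Steklov Inst. Math. {\bf 258} (2007).

\bibitem{KLZ1} M.~Kazarian, S.~Lando, D.~Zvonkine, {\it Universal cohomological
expressions for singularities in families of genus~0 stable maps},
arXiv:1512.03285.

\bibitem{KLZ2} M.~Kazarian, S.~Lando, D.~Zvonkine, {\it Double Hurwitz numbers
and multisingularity loci in genus~0}, arXiv:1908.00455.

\bibitem{KMS} A.~Khoroshkin, N.~Markarian, S.~Shadrin, {\it Hypercommutative
operad as a homotopy quotient of BV}, Comm. Math. Phys. {\bf 322} (2013).

\bibitem{LZ} S.~Lando, D.~Zvonkine, {\it Counting ramified coverings and
intersection theory on spaces of rational functions~I (Cohomology of Hurwitz
spaces)}, arXiv:math/0303218.

\bibitem{ST} H.~Spink, D.~Tseng, {\it ${\rm PGL}_2$-equivariant strata of point
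configurations in $\P^1$}, arXiv preprint (2018).

\bibitem{Zvonkine} D.~Zvonkine, {\it Counting ramified coverings and
intersection theory on Hurwitz spaces~II (Local structure of Hurwitz spaces and
combinatorial results)}, arXiv:math/0304251.

\end{thebibliography}

\end{document}
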